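\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=gray]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{\Delta_n}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hth}{\widehat{\theta}_L}
\newcommand{\hI}{\widehat{I}}
\newcommand{\nop}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\nlip}[1]{\|#1\|_{\mathrm{Lip}}}
\newcommand{\lmin}{\mathfrak{l}_{\min}}
\newcommand{\lmax}{\mathfrak{l}_{\max}}
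\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}_0}

\title{A short proof of the Lasso oracle inequality for discretely observed high-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the high-probability oracle inequality of Amorino, Pina and Podolskij for the Lasso estimator of the drift of a discretely observed diffusion. It covers both of their models, the general linear drift and the Ornstein--Uhlenbeck (OU) process. Everything is reduced to one event, on which the empirical Fisher information is close to its mean in operator norm. For the general linear drift, this event is controlled by a union bound over matrix entries, each measured against its own Lipschitz constant. The three sets of the original analysis then follow from the triangle inequality, an exponential martingale and the Cauchy--Schwarz inequality. No covering of sparse cones, moment expansion or Malliavin calculus is needed. For the general linear drift, the argument also removes a factor $d^2$ and the sparsity factor from the required time horizon.
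\end{abstract}

\tableofcontents

\section{Introduction}

A diffusion model for a large system can have more drift parameters than the data are able to determine. When only a few of them are non-zero, the Lasso \cite{Tib} is the usual remedy, and its theory for linear regression is classical \cite{BRT}. Diffusions add two difficulties: the design is random and dependent, and the path is seen only on a grid.

Let $X$ be the stationary solution of
\begin{equation}\label{model}
dX_t=-b_{\theta_0}(X_t)\,dt+dW_t,\qquad t\ge0,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion independent of $X_0$. The parameter $\theta_0$ lies in a compact convex set $\Theta\subset\R^p$ and has $s\ge1$ non-zero coordinates. We observe $X$ at the times $t_i=i\dn$, $0\le i\le n$, and put $T=n\dn$. Except in Theorem \ref{thm:oracle}, the drift has the form
\begin{equation}\label{linear}
b_\theta=\phi_0+\sum_{j=1}^p\theta^j\phi_j,\qquad \phi_j:\R^d\to\R^d .
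\end{equation}

With continuous observations, the Lasso was analysed for OU processes in \cite{GM,CMP20}, for their L\'evy-driven versions in \cite{DS}, and for general parametric drifts in \cite{CMP22}. Support recovery is studied in \cite{MPP}. More recent papers treat fractional OU processes \cite{MW} and discretely observed L\'evy-driven OU processes \cite{DJ}. The latter obtains a smaller discretization error than the one considered here, using a truncated contrast and the explicit OU solution.

Our subject is the main result of Amorino, Pina and Podolskij \cite{APP}, namely their Theorems 2.1, 2.2 and 2.7 and the resulting error bounds (numbered as in the arXiv version). It is an oracle inequality, together with lower bounds on the probabilities of a martingale set $\cT$, an approximation set $\cT'$ and a compatibility set $\cT''$. The original proof treats each set separately in each model. It uses a martingale decomposition with conditional moment estimates, a two-regime tail bound for $\cT$, moments of all orders for $\cT'$, a reduction from cones to nets of sparse vectors for $\cT''$, and Malliavin calculus for the OU process. We know of no other proof for the general linear drift.

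We work instead on the single event that the empirical information $\hI$ is close to its mean $I$ in operator norm. Three observations do the work.
\begin{enumerate}
\item The time horizon in \cite{APP} is expressed through $\nop{\cM}$, where $\cM=(L_{ij})$ collects the Lipschitz constants of the functions $\langle\phi_i,\phi_j\rangle$. If $|\hI_{ij}-I_{ij}|\le\delta L_{ij}$ for all $i,j$, then $\nop{\hI-I}\le\delta\nop{\cM}$. Thus $p^2$ scalar bounds control all directions at once, and no covering is needed.
\item The same event bounds the diagonal of $\hI$, hence the quadratic variations of the martingales in $\cT$. A Gaussian tail follows at once.
\item By Cauchy--Schwarz, that diagonal bound also reduces $\cT'$ to the size of one residual, which does not involve $\phi_j$.
\end{enumerate}
The two models then differ only in the bound on $\nop{\hI-I}$. Apart from elementary facts, we use only the Gaussian concentration inequality and, in the OU case, the standard net of the sphere.

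Corollaries \ref{cor:lin} and \ref{cor:OU} give the high-probability statements of \cite{APP} with the thresholds and constants stated there. Two points in the original formulation need care. First, the purely deterministic implication in \cite[Theorem 2.1]{APP} is false at the noise level $\lambda/4$ used there (Remark \ref{rem:margin}). We prove it with a margin, and show that the margin is available under the original conditions on $\lambda$ and $T$. Second, the OU horizon in \cite{APP} is derived for $\dn\to0$. We give a horizon valid for every step, and an explicit range of steps in which the original one suffices (Remark \ref{rem:step}).

Several ingredients are known. Theorem \ref{thm:oracle} is a variant of the cone argument of \cite{BRT}. Entrywise comparison of Gram matrices appears in \cite{vdGB}, with a common tolerance and a loss of a factor $s$; what we add is the weighting by $L_{ij}$. Proposition \ref{prop:conc} rests on the contraction argument of Djellout, Guillin and Wu \cite{DGW}. Proposition \ref{prop:OU} follows the approach of \cite{BM} to Gaussian time series, with the chi-square estimate of \cite{LM}. Control of the whole OU covariance matrix is used in \cite{DS,MW}. Bounding the martingale on a covariance event is done in \cite{GM,CMP20} and in the OU part of \cite{APP}. All of these steps are proved below.

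Sections \ref{ss:not} and \ref{ss:ass} fix the notation and the assumptions. Section \ref{s:main} states the results, Section \ref{s:CI} states the concentration inequalities, and Section \ref{s:concl} concludes. The remaining proofs are in Section \ref{s:proofs}.

\subsection{Notation}\label{ss:not}

We write $\|\cdot\|_q$ for the entrywise $l_q$-norm, $\|\theta\|_0$ for the number of non-zero entries, $\star$ for transposition and $(e_j)$ for the canonical basis. The cone $\cC(s,c_0)$ consists of the $u\ne0$ such that $\|u\|_1\le(1+c_0)\|u_S\|_1$ for some set $S$ of $s$ indices, where $u_S$ is the restriction of $u$ to $S$. It contains every $e_j$.

Put $b=b_{\theta_0}$ and $L=\nlip{b}$. For sequences $z,z'\in(\R^d)^n$, let $\langle z,z'\rangle_D=\frac1n\sum_{i=1}^n\langle z_i,z'_i\rangle$, with norm $\|\cdot\|_D$. A function $f:\R^d\to\R^d$ is identified with the sequence $(f(X_{t_{i-1}}))_{i=1}^n$. We also use the sequences
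\[
\Delta X_i=X_{t_i}-X_{t_{i-1}},\quad \Delta W_i=W_{t_i}-W_{t_{i-1}},\quad
r_i=\int_{t_{i-1}}^{t_i}\big(b(X_t)-b(X_{t_{i-1}})\big)dt .
\]
The empirical and the true Fisher information are
\[
\hI_{ij}=\langle\phi_i,\phi_j\rangle_D,\qquad I_{ij}=\E\langle\phi_i(X_0),\phi_j(X_0)\rangle,\qquad 1\le i,j\le p.
\]
Stationarity gives $\E\hI=I$. (It is used in this way in \cite{APP}, and is listed as a hypothesis in \cite{MPP}.)

A real random variable $Z$ is \emph{$\tau$-sub-Gaussian} if $\E e^{aZ}\le e^{a^2\tau^2/2}$ for all $a\in\R$. In that case $\P(|Z|>\tau\sqrt{2y})\le2e^{-y}$ for all $y>0$.

\subsection{Assumptions}\label{ss:ass}

The assumptions are those of \cite{APP}. A number $\gamma>0$ is fixed throughout.

\subsubsection{The general linear drift}

\begin{assumption}\label{A1}
Each $\phi_j$, $0\le j\le p$, is Lipschitz, with constant $L_j$.
\end{assumption}
\begin{assumption}\label{A2}
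For some $M>0$, we have $\langle b(x)-b(y),x-y\rangle\ge M\|x-y\|_2^2$ on $\R^d\times\R^d$.
\end{assumption}
\begin{assumption}\label{A3}
Each $\langle\phi_i,\phi_j\rangle$, $1\le i,j\le p$, is Lipschitz, with constant $L_{ij}$. We set $\cM=(L_{ij})$.
\end{assumption}
\begin{assumption}\label{A4}
For some $l>0$, we have $u^\star Iu>l\|u\|_2^2$ on $\cC(s,3+4/\gamma)$.
\end{assumption}

The invariant law has moments of all orders. With $C_j$ such that $\|\phi_j(x)\|_2\le C_j(1+\|x\|_2)$, define
\[
R=\max_{j,m}2C_j^2\big(1+\E|X_0^m|^2\big),\qquad \bar L=L_0+\max_j|\theta_0^j|L_j .
\]
Then $I_{jj}\le dR$ and $M\le L\le s\bar L$. In \cite{APP}, $s$ is fixed and $R,\bar L,M$ are constants of the model. We use this convention only when discussing rates and the constant $C_b$ below.

\subsubsection{The OU case}

Here the parameter is a $d\times d$ matrix and $b(x)=A_0x$. This is \eqref{linear} with $p=d^2$, $\phi_0=0$ and the functions $x\mapsto x^me_j$.

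\begin{assumption}\label{A5}
$A_0=P_0\,\mathrm{diag}(\tau_1,\dots,\tau_d)P_0^{-1}$ with $\fm=\min_i\mathrm{Re}\,\tau_i>0$. We set $\fp=\nop{P_0}\nop{P_0^{-1}}$.
\end{assumption}
\begin{assumption}\label{A6}
The covariance matrix $C_\infty$ of $X_0$ has extreme eigenvalues $0<\lmin\le\lmax$. We write $\fa$ for its largest diagonal entry.
\end{assumption}

Let $C_T=\frac1n\sum_{i=1}^nX_{t_{i-1}}X_{t_{i-1}}^\star$. The matrices $\hI$ and $I$ are block diagonal, with $d$ blocks equal to $C_T$ and $C_\infty$ respectively. In this model we put $l=\lmin$, so that $u^\star Iu\ge l\|u\|_2^2$ for every $u$. Since $A_0$ is invertible, $d\le s\le d^2$.

\section{Main results}\label{s:main}

For $\lambda>0$, the Lasso estimator $\hth$ is any minimizer over $\Theta$ of $R_T(\theta)+\lambda\|\theta\|_1$, where
\[
R_T(\theta)=\frac1T\sum_{i=1}^n\|\Delta X_i+\dn b_\theta(X_{t_{i-1}})\|_2^2 .
\]
Given $k>0$, consider the sets
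\begin{align*}
\cT(\rho)&=\Big\{\sup_{\theta\in\Theta}\max_j|\langle\partial_{\theta^j}b_\theta,\Delta W\rangle_D|\le\rho\Big\},\\
\cT'(\rho)&=\Big\{\sup_{\theta\in\Theta}\max_j|\langle\partial_{\theta^j}b_\theta,r\rangle_D|\le\rho\Big\},\\
\cT''(c_0)&=\big\{\|b_\theta-b_\upsilon\|_D\ge k\|\theta-\upsilon\|_2\text{ whenever }\|\theta\|_0=s,\ \theta-\upsilon\in\cC(s,c_0)\big\}.
\end{align*}
Under \eqref{linear}, $\partial_{\theta^j}b_\theta=\phi_j$ and the suprema disappear. The three sets of \cite{APP} are $\cT(\lambda/4)$, $\cT'(\lambda/4)$ and $\cT''(3+4/\gamma)$.

\begin{theorem}\label{thm:oracle}
Let $b_\theta$ be differentiable in $\theta$. Suppose that $0<c<1$, $c_0\ge\frac{1+c}{1-c}$ and $\rho+\rho'\le c\lambda/2$. On $\cT(\rho)\cap\cT'(\rho')\cap\cT''(c_0)$, every $\theta\in\Theta$ with $\|\theta\|_0=s$ satisfies
\begin{equation}\label{or}
\|b_{\hth}-b\|_D\le\|b_\theta-b\|_D+\frac{2\lambda\sqrt s}{k\dn}.
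\end{equation}
On the same set,
\begin{equation}\label{err}
\|\hth-\theta_0\|_2\le\frac{2\lambda\sqrt s}{k^2\dn},\qquad
\|\hth-\theta_0\|_1\le\frac{4\lambda s}{(1-c)k^2\dn}.
\end{equation}
\end{theorem}

For $c\le3/4$, these bounds imply the three inequalities of \cite{APP}:
\begin{gather}
\|b_{\hth}-b\|_D^2\le(1+\gamma)\|b_\theta-b\|_D^2+\frac{4\lambda^2s(2+\gamma)^2}{k^2\gamma\dn^2},\label{orAPP}\\
\|\hth-\theta_0\|_2^2\le\frac{4\lambda^2s(2+\gamma)^2}{k^4\gamma\dn^2},\qquad
\|\hth-\theta_0\|_1\le\frac{8\lambda s(1+\gamma)(2+\gamma)}{k^2\gamma^{3/2}\dn}.\label{errAPP}
\end{gather}
Indeed, $(x+y)^2\le(1+\gamma)x^2+(1+1/\gamma)y^2$, while $1+1/\gamma\le(2+\gamma)^2/\gamma$ and $(1+\gamma)(2+\gamma)\ge2\gamma^{3/2}$.

From now on, fix $\epsilon\in(0,1/3)$ and $0<k<\sqrt l$. Let $\nu^2=1/(2M)$ for the general linear drift and $\nu^2=\fa$ in the OU case. In both models, set
\begin{gather*}
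\eta=l-k^2,\qquad V=\max_jI_{jj}+\eta,\qquad \kappa=1+2\nu\,\frac{1\wedge L\dn}{\sqrt{\dn}},\\
\rho_1=\sqrt{\frac{2V\dn}{n}\ln\frac{2p}{\epsilon}},\qquad
\rho_2=2\kappa L\sqrt{dV\dn^3\ln\frac2\epsilon}.
\end{gather*}
Note that $\kappa\le1+2\nu\sqrt L$ for every step, because $1\wedge y\le\sqrt y$.

\subsection{The general linear case}

\begin{theorem}\label{thm:lin}
Under Assumptions \ref{A1}--\ref{A4}, suppose that
\[
T\ge T_*:=\frac{(2+M\dn)\nop{\cM}^2}{M^2\eta^2}\ln\frac{2p^2}{\epsilon}.
\]
Then $\P\big(\cT(\rho_1)\cap\cT'(\rho_2)\cap\cT''(3+4/\gamma)\big)\ge1-3\epsilon$.
\end{theorem}

For comparison, the thresholds of \cite{APP} are
\begin{gather*}
\lambda_{1,1}=23\sqrt{\frac{dR\dn}{n}\ln\frac{4p}{\epsilon}},\qquad
\lambda_2=8eC_b^{1/2}sd\dn^{3/2}\sqrt{\ln\frac p\epsilon},\\
T_1=\frac{324d^2K_{\dn}(5+4/\gamma)^4}{\eta^2}\Big[\ln\frac2\epsilon+2s\ln\Big(21\Big(p\wedge\frac{ep}{2s}\Big)\Big)\Big],\qquad
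K_{\dn}=\frac{16\dn^2e^{4L\dn}\nop{\cM}^2}{(1-e^{-M\dn})^2}.
\end{gather*}
That paper also requires $\lambda$ to exceed a quantity $\lambda_{1,2}$, which we do not need. It leaves $C_b$ unspecified, asserting only that it is independent of $p,d,n,T$. We take $C_b=3R\bar L^2(1+\sqrt{2L/M})^2$. If $L^2\dn\le M/2$, then $\kappa\le2$ and $C_b=12R\bar L^2$ also works.

\begin{corollary}\label{cor:lin}
Under Assumptions \ref{A1}--\ref{A4}, let $\lambda>\max\{\lambda_{1,1},\lambda_2\}$ and $T>T_1$. With probability at least $1-3\epsilon$, the event $\cT(\lambda/4)\cap\cT'(\lambda/4)\cap\cT''(3+4/\gamma)$ occurs, \eqref{orAPP} holds for all $\theta\in\Theta$ with $\|\theta\|_0=s$, and \eqref{errAPP} holds. The same is true under the weaker conditions $\lambda\ge8\max\{\rho_1,\rho_2\}$ and $T\ge T_*$.
\end{corollary}

\begin{proof}
Under the weaker conditions, combine Theorem \ref{thm:lin} with Theorem \ref{thm:oracle} for $c=1/2$. It remains to compare the thresholds.

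Assumption \ref{A4} applied to $e_j$ gives $\eta<I_{jj}\le dR$, so $V\le2dR$. Since $L\le s\bar L$ and $\ln(2/\epsilon)\le2\ln(1/\epsilon)$,
\[
8\rho_1\le16\sqrt{\frac{dR\dn}n\ln\frac{2p}\epsilon}\le\lambda_{1,1},\qquad
8\rho_2\le32\kappa\bar L\sqrt R\,sd\dn^{3/2}\sqrt{\ln\frac1\epsilon}\le\lambda_2 .
\]
From $1-e^{-M\dn}\le M\dn$ and $L\ge M$ we get $K_{\dn}\ge8(2+M\dn)\nop{\cM}^2/M^2$. Also $(21ep/(2s))^s\ge2^sp/s\ge p$, so the bracket in $T_1$ is at least $\ln(2p^2/\epsilon)$. Hence $T_*\le T_1/d^2$.
\end{proof}

\begin{remark}\label{rem:rate}
For fixed $\epsilon$ and $\lambda=8\max\{\rho_1,\rho_2\}$, the first bound in \eqref{err} is at most a model constant times
\[
\frac1{k^2}\max\Big\{\sqrt{\frac{sd\ln(2p)}{n\dn}},\ d\sqrt{s^3\dn}\Big\}.
\]
The first term dominates when $s^2dn\dn^2\to0$. These are the two rates of \cite[Corollary 2.4]{APP}, except that the larger threshold $\lambda_2$ used there adds a factor $\sqrt{\ln p}$ to the second.
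\end{remark}

\begin{remark}\label{rem:margin}
The levels $\rho=\rho'=\lambda/4$ of \cite[Theorem 2.1]{APP} correspond to $c=1$. The noise can then cancel the penalty off the support, and \eqref{orAPP} can fail. Here is an example.

Take $n=\dn=\lambda=s=1$, $\gamma=2$, $d=p=72$, $\Theta=[0,200]^p$, $\theta_0=102e_1$ and $\phi_0(x)=x$. With $v=(-1,1,\dots,1)^\star$, let $\phi_1,\dots,\phi_p$ be constant, equal to the columns of a matrix $\Phi$ such that
\[
I=\Phi^\star\Phi=(\mathrm{Id}+100vv^\star)^{-1}=\mathrm{Id}-\tfrac{100}{7201}vv^\star .
\]
On $\cC(1,5)$ we have $|v^\star u|\le6\|u\|_2$. So $\cT''(5)$ always holds with $k^2=1/2$, and the right side of \eqref{orAPP} at $\theta=\theta_0$ is $64$.

Suppose that $\Phi^\star\Delta W_1=-v/4$ and $\Phi^\star r_1=v/4$. Up to a constant, the objective in $u=\theta-\theta_0$ is $u^\star Iu-v^\star u+\|\theta_0+u\|_1$. Its gradient vanishes at $u=-I^{-1}e_1=(-101,100,\dots,100)^\star$, and there $\|b_{\hth}-b\|_D^2=u^\star Iu=101>64$. By strong convexity the minimizer is continuous in the noise, and $(\Delta W_1,r_1)$ is a non-degenerate Gaussian vector. Thus \eqref{orAPP} fails on a part of $\cT(1/4)\cap\cT'(1/4)\cap\cT''(5)$ of positive probability. Corollary \ref{cor:lin} shows that the high-probability conclusion of \cite{APP} is unaffected.
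\end{remark}

\subsection{The OU case}

\begin{theorem}\label{thm:OU}
Under Assumptions \ref{A5} and \ref{A6}, suppose that
\[
T\ge T_*^{OU}:=\frac{32\fp\lmax^2(2+\fm\dn)}{\fm\eta^2}\ln\frac{2\cdot9^d}{\epsilon}.
\]
Then $\P\big(\cT(\rho_1)\cap\cT'(\rho_2)\cap\bigcap_{c_0>0}\cT''(c_0)\big)\ge1-3\epsilon$.
\end{theorem}

The corresponding thresholds of \cite{APP} are
\begin{gather*}
\lambda_1^{OU}=\sqrt{\frac{32\dn(\fa+\eta)}{n}\ln\frac{2d^2}{\epsilon}},\qquad
\lambda_2^{OU}=8e(C_b^{OU})^{1/2}d^2\dn^{3/2}\sqrt{\ln\frac{d^2}\epsilon},\\
T_1^{OU}=\frac{8\fp\lmax\beta(\eta+\beta\lmax)}{\fm\eta^2}\ln\frac{4\alpha}{3\epsilon},
\end{gather*}
with $\beta=9(5+4/\gamma)^2$ and $\alpha=2d\,21^{2s}\big(d^2\wedge\frac{ed^2}{2s}\big)^{2s}$. The unspecified constant $C_b^{OU}$ depends there on $\bar a=\|A_0\|_\infty$ and on the moments of the coordinates of $X_0$. We take $C_b^{OU}=3\fa\bar a^2(1+2\sqrt{\fa\bar a})^2$.

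\begin{corollary}\label{cor:OU}
Under Assumptions \ref{A5} and \ref{A6}, let $\lambda>\max\{\lambda_1^{OU},\lambda_2^{OU}\}$, $T>T_1^{OU}$ and $\fm\dn\le10^4$. Then all conclusions of Corollary \ref{cor:lin} hold, with $\theta_0=A_0$. For arbitrary $\dn$, they hold as soon as $\lambda\ge\max\{4\rho_1,8\rho_2\}$ and $T\ge T_*^{OU}$.
\end{corollary}

\begin{proof}
For the last assertion, combine Theorem \ref{thm:OU} with Theorem \ref{thm:oracle} for $c=3/4$ and $c_0=7$. We now compare the thresholds.

Here $V=\fa+\eta\le2\fa$, so $4\rho_1=\lambda_1^{OU}$. Moreover $L\le d\bar a$, so $\kappa\le\sqrt d\,(1+2\sqrt{\fa\bar a})$ and
\[
8\rho_2\le32\sqrt{\fa}\,\bar a\,(1+2\sqrt{\fa\bar a})\,d^2\dn^{3/2}\sqrt{\ln(1/\epsilon)}\le\lambda_2^{OU}.
\]
Finally, $d\le s\le d^2$ gives $\alpha\ge2\cdot9^d$, and $8\beta^2\ge405000\ge32(2+\fm\dn)$. Hence $T_*^{OU}\le T_1^{OU}$.
\end{proof}

As in Remark \ref{rem:rate}, the $l_2$ error is of order at most $k^{-2}\max\{\sqrt{s\ln(2d^2)/T},\,d^2\sqrt{s\dn}\}$ for the smallest admissible $\lambda$. This gives the rates of \cite[Corollary 2.9]{APP}.

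\begin{remark}\label{rem:step}
The condition $\fm\dn\le10^4$ replaces the limit $\dn\to0$, under which $T_1^{OU}$ is derived in \cite{APP}. Some such condition is necessary, because $T_1^{OU}$ does not depend on $\dn$. If $n<d$, a matrix with a single non-zero row annihilates $X_{t_0},\dots,X_{t_{n-1}}$. It has at most $d\le s$ non-zero entries, so $\cT''(c_0)$ is empty however large $T$ is.
\end{remark}

\section{The concentration inequalities}\label{s:CI}

Our aim is a bound on $\nop{\hI-I}$ in each model. The effect of the step enters through the elementary estimate
\begin{equation}\label{geom}
\sum_{j=1}^ne^{-a|t_i-t_j|}\le1+2\sum_{m\ge1}e^{-am\dn}\le1+\frac2{a\dn},\qquad a>0 .
\end{equation}

\subsection{The general linear drift}

\begin{proposition}\label{prop:conc}
Under Assumptions \ref{A1} and \ref{A2}, let $f:\R^d\to\R$ be Lipschitz. Then $\frac1n\sum_{i=1}^nf(X_{t_{i-1}})-\E f(X_0)$ is $\sigma_n\nlip{f}$-sub-Gaussian, where
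\[
\sigma_n^2=\frac1{2Mn^2}\sum_{i,j=1}^ne^{-M|t_i-t_j|}\le\frac{2+M\dn}{2M^2T}.
\]
In particular, taking $n=1$, each coordinate of $X_0-\E X_0$ is $(2M)^{-1/2}$-sub-Gaussian.
\end{proposition}

The next corollary replaces the covering argument of \cite{APP}.

\begin{corollary}\label{cor:gram}
Under Assumptions \ref{A1}--\ref{A3}, let $\delta=\sigma_n\sqrt{2\ln(2p^2/\epsilon)}$. Then $\nop{\hI-I}\le\delta\nop{\cM}$ with probability at least $1-\epsilon$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:conc} to the $p^2$ functions $\langle\phi_i,\phi_j\rangle$. With probability at least $1-\epsilon$, we have $|\hI_{ij}-I_{ij}|\le\delta L_{ij}$ for all $i,j$. Then, for every $u\in\R^p$,
\begin{equation}\label{dom}
|u^\star(\hI-I)u|\le\delta\sum_{i,j}L_{ij}|u^i||u^j|\le\delta\nop{\cM}\|u\|_2^2 .
\end{equation}
Since $\hI-I$ is symmetric, this is the claim.
\end{proof}

\subsection{The OU case}

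\begin{proposition}\label{prop:OU}
Under Assumptions \ref{A5} and \ref{A6}, for $0<\eta\le\lmax$,
\[
\P\big(\nop{C_T-C_\infty}>\eta\big)\le2\cdot9^d\exp\Big(-\frac{\fm T\eta^2}{32\fp\lmax^2(2+\fm\dn)}\Big).
\]
\end{proposition}

\section{Conclusions and outlook}\label{s:concl}

The three sets of \cite{APP} can be controlled through one estimate on the empirical information. The treatment of $\cT$ and $\cT'$ is common to both models. Besides that estimate, it uses only stationarity, a Lipschitz drift and an invariant law with sub-Gaussian coordinates.

Theorem \ref{thm:oracle} allows drifts that are nonlinear in $\theta$. For such drifts the information matrix depends on the parameter, and our probability bounds do not apply. A version of \eqref{dom} that is uniform in $\theta$ would be a natural first step towards that case.

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of the oracle inequality}

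Since $\Delta X_i+\dn b(X_{t_{i-1}})=\Delta W_i-r_i$, we have, up to a term not depending on $\theta$,
\[
R_T(\theta)=\dn\|b_\theta-b\|_D^2+2\langle b_\theta-b,\Delta W-r\rangle_D .
\]
Let $S$ be the support of $\theta$, and put $u=\hth-\theta$, $\widehat D=\|b_{\hth}-b\|_D$ and $D=\|b_\theta-b\|_D$. The mean value theorem on the convex set $\Theta$ gives $2|\langle b_{\hth}-b_\theta,\Delta W-r\rangle_D|\le c\lambda\|u\|_1$. Also $\|\theta\|_1-\|\hth\|_1\le\|u_S\|_1-\|u_{S^c}\|_1$. The minimality of $\hth$ therefore yields
\begin{equation}\label{basic}
\dn(\widehat D^2-D^2)\le\lambda\big((1+c)\|u_S\|_1-(1-c)\|u_{S^c}\|_1\big).
\end{equation}
If $u=0$ or $\widehat D<D$, then \eqref{or} is trivial. Otherwise the right side of \eqref{basic} is non-negative, so
\begin{equation}\label{cone}
\|u\|_1\le\frac2{1-c}\|u_S\|_1\le\frac{2\sqrt s}{1-c}\|u\|_2 .
\end{equation}
Thus $u\in\cC(s,c_0)$, and $\cT''(c_0)$ gives $0<k\|u\|_2\le\widehat D+D$. Returning to \eqref{basic},
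\[
\dn(\widehat D^2-D^2)\le2\lambda\sqrt s\,\|u\|_2\le\frac{2\lambda\sqrt s}{k}(\widehat D+D).
\]
Dividing by $\widehat D+D$ proves \eqref{or}. For $\theta=\theta_0$ we have $D=0$, so $\|u\|_2\le\widehat D/k$ and \eqref{cone} both hold. Together with \eqref{or}, they give \eqref{err}. \qed

\subsection{Controlling the probabilities of the sets $\cT$, $\cT'$ and $\cT''$}

We prove Theorems \ref{thm:lin} and \ref{thm:OU} together. Let
\[
\cG=\{\nop{\hI-I}\le\eta\}.
\]
The horizons $T_*$ and $T_*^{OU}$ are chosen so that $\P(\cG^c)\le\epsilon$, by Corollary \ref{cor:gram} and Proposition \ref{prop:OU} respectively. On $\cG$,
\begin{equation}\label{diag}
\|\phi_j\|_D^2=\hI_{jj}\le V,\qquad1\le j\le p .
\end{equation}
We show that $\cG$ is contained in the required compatibility sets, and that $\cG\setminus\cT(\rho_1)$ and $\cG\setminus\cT'(\rho_2)$ each have probability at most $\epsilon$. Both theorems follow.

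\subsubsection{The compatibility set $\cT''$}

On $\cG$, with $u=\theta-\upsilon$,
\[
\|b_\theta-b_\upsilon\|_D^2=u^\star\hI u\ge u^\star Iu-\eta\|u\|_2^2\ge k^2\|u\|_2^2 .
\]
The last inequality holds for $u\in\cC(s,3+4/\gamma)$ under Assumption \ref{A4}, and for every $u$ in the OU case.

\subsubsection{The martingale set $\cT$}

Given the past at time $t_{i-1}$, the increment $\Delta W_i$ has law $\mathcal N(0,\dn\mathrm{Id})$. Successive conditioning gives, for all $a\in\R$,
\[
\E\exp\Big(na\langle\phi_j,\Delta W\rangle_D-\tfrac12na^2\dn\|\phi_j\|_D^2\Big)=1 .
\]
Take $a=\pm\rho_1/(\dn V)$. By \eqref{diag} and Markov's inequality,
\[
\P\big(\cG\cap\{|\langle\phi_j,\Delta W\rangle_D|>\rho_1\}\big)\le2\exp\Big(-\frac{n\rho_1^2}{2\dn V}\Big)=\frac\epsilon p .
\]
Summing over $j$ gives $\P(\cG\setminus\cT(\rho_1))\le\epsilon$.

\subsubsection{The approximation set $\cT'$}

On $\cG$, Cauchy--Schwarz and \eqref{diag} give $\max_j|\langle\phi_j,r\rangle_D|\le\sqrt V\|r\|_D$. So it suffices to show that
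\begin{equation}\label{res}
\P\Big(\|r\|_D>2\kappa L\sqrt{d\dn^3\ln(2/\epsilon)}\Big)\le\epsilon .
\end{equation}

We use the Orlicz norm $\|Z\|_\psi=\inf\{y>0:\E\exp(\|Z\|_2^2/y^2)\le2\}$ of a random vector. By Jensen's inequality, $\|\E Z\|_\psi\le\|Z\|_\psi$, and the quadratic mean of finitely many variables has norm at most the largest of their norms. If $Y$ is $\tau$-sub-Gaussian and $g$ is an independent standard normal variable, then
\[
\E e^{Y^2/(4\tau^2)}=\E e^{gY/(\sqrt2\tau)}\le\E e^{g^2/4}=\sqrt2 .
\]
Hence a vector in $\R^d$ with $\tau$-sub-Gaussian coordinates has norm at most $2\tau\sqrt d$. This gives $\|W_t\|_\psi\le2\sqrt{dt}$ and $\|X_0-\E X_0\|_\psi\le2\nu\sqrt d$. The second bound uses Proposition \ref{prop:conc} for the general linear drift, and the Gaussian law of $X_0$ in the OU case.

Taking expectations in \eqref{model} shows that $\E b(X_0)=0$. So $b(X_0)=Z-\E Z$ with $Z=b(X_0)-b(\E X_0)$, and $\|b(X_0)\|_\psi\le4L\nu\sqrt d$. By \eqref{model} and stationarity, $\|X_t-X_0\|_\psi$ is at most $\|W_t\|_\psi+t\|b(X_0)\|_\psi$. It is also at most $2\|X_0-\E X_0\|_\psi$. Therefore, for $t\le\dn$,
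\[
\|X_t-X_0\|_\psi\le2\sqrt{dt}+4\nu\sqrt d\,(1\wedge Lt)\le2\kappa\sqrt{d\dn}.
\]
All the $r_i$ have the same law, so
\[
\big\|\,\|r\|_D\big\|_\psi\le\|r_1\|_\psi\le L\int_0^{\dn}\|X_t-X_0\|_\psi\,dt\le2\kappa L\sqrt{d\dn^3}.
\]
Markov's inequality now gives \eqref{res}. \qed

\subsection{Proof of the concentration inequalities}

\subsubsection{Proof of Proposition \ref{prop:conc}}

We use the Gaussian concentration inequality \cite[Theorem 5.5]{BLM}: if $g$ is a standard Gaussian vector in a finite-dimensional Euclidean space and $F$ is $\tau$-Lipschitz, then $F(g)-\E F(g)$ is $\tau$-sub-Gaussian.

Fix $B>0$. For a continuous path $w$ on $[0,B+T]$ with $w_0=0$, let $y^w$ solve $y_t=-\int_0^tb(y_u)du+w_t$, and put
\[
F(w)=\frac1n\sum_{i=1}^nf\big(y^w_{B+t_{i-1}}\big).
\]
Suppose that $w-w'$ is piecewise linear, with derivative $h$. By Assumption \ref{A2}, the difference $z=y^w-y^{w'}$ satisfies $\frac d{dt}\|z_t\|_2\le-M\|z_t\|_2+\|h_t\|_2$ almost everywhere. Hence $\|z_t\|_2\le\int_0^te^{-M(t-u)}\|h_u\|_2\,du$. Define
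\[
q(u)=\frac1n\sum_{i=1}^ne^{-M(B+t_{i-1}-u)}\mathbf 1_{\{u\le B+t_{i-1}\}}.
\]
Expanding the square gives $\int_\R q^2=\sigma_n^2$, so
\begin{equation}\label{lip}
|F(w)-F(w')|\le\nlip f\int_0^{B+T}q(u)\|h_u\|_2\,du\le\sigma_n\nlip f\,\|h\|_{L^2}.
\end{equation}

Let $W^N$ be the piecewise linear interpolation of $W$ on $N$ equal subintervals of $[0,B+T]$. Its normalized increments form a standard Gaussian vector. The Euclidean distance between two such vectors is the $L^2$ distance between the derivatives of the corresponding paths. By \eqref{lip}, $F(W^N)-\E F(W^N)$ is therefore $\sigma_n\nlip f$-sub-Gaussian.

By Fatou's lemma, this property is preserved when the variables converge in law and their means converge. We pass to the limit twice. First, $F$ is Lipschitz for the uniform norm by Gronwall's lemma, so $F(W^N)\to F(W)$ in $L^1$ as $N\to\infty$. Second, Assumption \ref{A2} gives $\|X_t-y^W_t\|_2\le e^{-Mt}\|X_0\|_2$, so
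\[
\E\Big|F(W)-\frac1n\sum_{i=1}^nf(X_{B+t_{i-1}})\Big|\le\nlip f\,e^{-MB}\,\E\|X_0\|_2\longrightarrow0\quad\text{as }B\to\infty .
\]
By stationarity, the law of the last average does not depend on $B$. This proves the sub-Gaussian bound. The estimate for $\sigma_n^2$ follows from \eqref{geom}. \qed

\subsubsection{Proof of Proposition \ref{prop:OU}}

Fix a unit vector $v$. The vector $(v^\star X_{t_{i-1}})_{i=1}^n$ is centred Gaussian, with covariance $\Sigma_{ij}=v^\star e^{-|t_i-t_j|A_0}C_\infty v$. Thus $|\Sigma_{ij}|\le\fp\lmax e^{-\fm|t_i-t_j|}$. Bounding row sums by \eqref{geom}, we see that the eigenvalues $\mu_i$ of $\Sigma$ satisfy
\[
0\le\mu_i\le\Lambda:=\fp\lmax\Big(1+\frac2{\fm\dn}\Big),\qquad\sum_i\mu_i^2\le\Lambda\operatorname{Tr}\Sigma\le n\Lambda\lmax .
\]
The variable $Q=n\,v^\star(C_T-C_\infty)v$ has the law of $\sum_i\mu_i(g_i^2-1)$, with independent standard normal $g_i$. For $|y|\le1/4$,
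\[
\ln\E e^{y(g_1^2-1)}=-y-\tfrac12\ln(1-2y)\le2y^2 .
\]
So $\E e^{aQ}\le\exp(2a^2n\Lambda\lmax)$ for $|a|\le1/(4\Lambda)$. Taking $a=\pm\eta/(8\Lambda\lmax)$ gives
\[
\P(|Q|>n\eta/2)\le2\exp\Big(-\frac{n\eta^2}{32\Lambda\lmax}\Big).
\]
There is a set $\mathcal N$ of at most $9^d$ unit vectors such that $\nop{H}\le2\max_{v\in\mathcal N}|v^\star Hv|$ for every symmetric $d\times d$ matrix $H$ \cite[Lemmas 5.2 and 5.4]{Ver}. A union bound over $\mathcal N$ finishes the proof. \qed

\end{document}
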